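\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Exactly Solvable Random Walks with Distance-Dependent Stochastic Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two lattice walkers that hop with rates $q\neq p$ and exchange positions at a rate $s_r$ that depends on their distance $r$. This model had been solved only for a constant rate. We obtain its Fourier--Laplace propagator for every rate that approaches a constant exponentially fast, and we classify the long-time joint distribution for all bounded rates. A diffusive scaling limit exists if and only if local averages of $r^2s_r$ tend to a number $g\in[0,\infty]$. The walkers keep their own mobilities if $g=0$ and share the mean mobility if $g=\infty$. In between lies a continuous family of non-Gaussian laws, whose covariance we compute in terms of a Legendre function. We also derive an exact formula for the difference between the variances in the two channels, valid at all times. For $s_r\sim r^{-\alpha}$ this anisotropy grows as $t^{\min(\alpha/2,1)}$, and we find its amplitude for every $\alpha\geq0$. The frozen anisotropy known for constant exchange is the endpoint $\alpha=0$.
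\end{abstract}

\maketitle

Exchange is one of the simplest ways to couple two stochastic systems with different dynamics. It is the basis of replica methods in simulation~\cite{Hukushima96,Dupuis12}, and it is closely related to diffusion with a switching coefficient~\cite{Grebenkov19,Gueneau25}. D\'{\i}az-P\'erez and Mulet~\cite{DM25} isolated its effect in a model of two lattice walkers, with hopping rates $q$ and $p$, that swap positions at a constant rate $s$. They found the joint distribution and showed that both walkers end up diffusing with rate $(q+p)/2$, while the difference between their variances freezes at $(q-p)/2s$. The same authors later constructed swapping processes for general Markov dynamics and position-dependent rates, and proved an averaging theorem for the limit in which all the rates are multiplied by a large factor~\cite{DM26}. The solvable example of that work, a pair of Brownian motions with drift, again has a constant rate.

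A constant rate means that the partners exchange equally often however far apart they are. For motor proteins or synapses, two of the systems proposed in Ref.~\cite{DM25}, one expects the exchange to weaken with separation, and that work names the dependence on distance as a feature left out of the model. The fast-exchange limit does not decide what happens then. The separation grows as $\sqrt t$, so a decaying rate becomes arbitrarily slow along a typical trajectory. Here we solve the model at finite, distance-dependent rates and give a necessary and sufficient condition for each possible diffusive limit.

Let $n$ and $m$ be the positions in the two channels, with initial values $n_0$ and $m_0$, and let $s_1,s_2,\dots$ be any bounded sequence of non-negative rates. The joint distribution obeys
\begin{align}
\dot P_{n,m}&=\frac q2\,(P_{n+1,m}+P_{n-1,m}-2P_{n,m})\nonumber\\
&+\frac p2\,(P_{n,m+1}+P_{n,m-1}-2P_{n,m})\nonumber\\
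&+s_{|n-m|}\,(P_{m,n}-P_{n,m}).
\label{eq:master}
\end{align}
We take $p,q>0$, choose the unit of time so that $q+p=1$, and set $\epsilon=q-p\neq0$. General units are restored by $t\to(q+p)t$, $s_r\to s_r/(q+p)$ and $\epsilon\to(q-p)/(q+p)$. We write $X=n+m$ and $r=n-m$, with initial values $X_0$ and $r_0$, and $d=|r_0|$. All the results below are proved in the Supplementary Materials.

Consider first the rates
\begin{equation}
s_r=s+u\,z^{r},\qquad s\geq0,\quad 0<z<1,
\label{eq:exprate}
\end{equation}
which include constant exchange ($u=0$) and exchange with an exponential cutoff ($s=0$). Let $\hat G$ be the Laplace transform in time, with variable $\lambda$, of $\langle e^{ik_xn+ik_ym}\rangle$. Put $K=(k_x+k_y)/2$ and $\xi=(k_x-k_y)/2$, and define the following functions of a complex variable $x$:
\begin{gather}
C=\tfrac12(x+x^{-1}),\qquad S=\tfrac12(x-x^{-1}),\nonumber\\
A=\lambda+1-C\cos K,\qquad B=\epsilon S\sin K,\label{eq:ABD}\\
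D=A^2+B^2+2sA,\qquad f=(A\sgn r_0+iB)\,x^{d},\nonumber
\end{gather}
with $\sgn0=0$. The function $D$ has two zeros $x_\pm$ inside the unit circle. A rate that depends on distance couples all the values of $\xi$, so the problem no longer reduces to a pair of algebraic equations. It becomes a functional equation relating $x$ to $zx$, whose iteration produces the series
\begin{equation}
W_h(x)=\sum_{j=0}^\infty h(z^jx)\prod_{l=1}^{j}\frac{-2u\,A(z^{l-1}x)}{D(z^lx)}
\label{eq:series}
\end{equation}
for $h=1,C,f$. These series are of basic hypergeometric type and converge faster than geometrically. In terms of
\begin{equation}
Y(x)=\frac{\begin{vmatrix}
W_f(x)&W_1(x)&W_C(x)\\
W_f(x_+)&W_1(x_+)&W_C(x_+)\\
W_f(x_-)&W_1(x_-)&W_C(x_-)\end{vmatrix}}
{2D(x)\begin{vmatrix}
W_1(x_+)&W_C(x_+)\\
W_1(x_-)&W_C(x_-)\end{vmatrix}},
\label{eq:Y}
\end{equation}
the propagator for arbitrary initial positions is
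\begin{equation}
\hat G=e^{iKX_0}\,\frac{\cos\xi r_0+(A+iB)\left[Y(x)-Y(x^{-1})\right]}{A},
\label{eq:solution}
\end{equation}
evaluated at $x=e^{i\xi}$. The formula holds for $\sin K\neq0$ and all sufficiently large real $\lambda$, which determines $P_{n,m}(t)$ at every time. For $u=0$ it reduces to Eq.~(3) of Ref.~\cite{DM25}. With a contour integral in each factor of Eq.~\eqref{eq:series}, it solves the model whenever $s_r$ approaches a constant exponentially fast. This includes every exchange of finite range.

We now turn to long times and to arbitrary rates. The walkers need a time of order $r^2$ to change their distance $r$ appreciably, and they swap about $r^2s_r$ times meanwhile. Our central result is that a local average of this number controls the whole distribution. \textit{The pair $(n,m)/\sqrt t$ converges in distribution as $t\to\infty$ if and only if there is a $g\in[0,\infty]$ such that}
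\begin{equation}
\lim_{R\to\infty}R\!\!\sum_{R\leq r<\beta R}\!\!s_r=g\Big(1-\frac1\beta\Big)
\quad\text{\textit{for all} }\beta>1 .
\label{eq:criterion}
\end{equation}
\textit{For given $p$ and $q$ the limit depends only on $g$, and different values of $g$ give different limits.} No monotonicity or smoothness of $s_r$ is assumed. If $r^2s_r$ has a limit, that limit is $g$.

There are therefore three regimes. In the \textit{independent} regime, $g=0$, the variables $n/\sqrt t$ and $m/\sqrt t$ become independent Gaussians with variances $q$ and $p$. Every exchange of finite range belongs here, however strong, although the walkers swap infinitely often. In the \textit{averaged} regime, $g=\infty$, they become independent Gaussians with the common variance $(q+p)/2$. This behavior needs much less than a constant rate. It occurs, for example, if $s_r=1$ when $r$ is a perfect square and $s_r=0$ otherwise. If the squares are replaced by the powers of two, Eq.~\eqref{eq:criterion} fails and there is no limit at all.

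In the \textit{marginal} regime, $0<g<\infty$, the limit is not Gaussian. Let $(U,V)$ be the limit of $(X,r)/\sqrt t$, and put $\omega_\pm=(k^2+\xi^2)/2\pm\epsilon k\xi$. Its law is given by
\begin{equation}
\int_0^\infty dt\,e^{-\lambda t}\big\langle e^{i\sqrt t\,(kU+\xi V)}\big\rangle
=\frac{1-\Omega(\xi)}{\lambda+\omega_+},
\label{eq:scaling}
\end{equation}
where $\Omega$ is the unique bounded odd solution of
\begin{equation}
\frac{d^2\Omega}{d\xi^2}=g\left[\frac{\Omega-1}{\lambda+\omega_+}+\frac{\Omega+1}{\lambda+\omega_-}\right].
\label{eq:ode}
\end{equation}
Taken separately, $U$ and $V$ are standard Gaussians. Their dependence is nonlinear:
\begin{equation}
\frac{\langle U\,|\,V=y\rangle}{\epsilon y}
=1-4g\int_1^\infty\! d\zeta\,Q_\ell(\zeta)\,e^{-(\zeta^2-1)y^2/2}.
\label{eq:regression}
\end{equation}
Here $Q_\ell$ is the Legendre function of the second kind, and $\ell>0$ solves $\ell(\ell+1)=4g$. For a Gaussian pair the right side would be constant. Instead it rises from $0$ at $y=0$ to $1$ as $|y|\to\infty$, which are its values in the averaged and independent regimes.

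The observable that best separates the regimes is the anisotropy $\mathcal A(t)=\mathrm{Var}\,n-\mathrm{Var}\,m$. Whenever Eq.~\eqref{eq:criterion} holds, $\mathcal A(t)/t\to\epsilon F(g)$, where $F(0)=1$, $F(\infty)=0$ and otherwise
\begin{equation}
F(g)=1-4g\int_1^\infty\frac{Q_\ell(\zeta)}{\zeta^3}\,d\zeta .
\label{eq:F}
\end{equation}
This is the fraction of the mobility difference that survives the exchange. It decreases strictly and continuously from $1$ to $0$. For instance, $F(1/2)=2-2\ln2$.

The anisotropy also has an exact representation at finite times, for every $s_r$. Let $\rho(t)$ be the simple random walk conditioned never to visit the origin~\cite{Pitman75}, which jumps from $r\geq1$ to $r\pm1$ at rate $(r\pm1)/2r$. For $\rho(0)=\nu$ define
\begin{equation}
T_\nu(t)=\int_0^tdt'\,\Big\langle\exp\Big(-2\int_{t'}^t s_{\rho(t'')}\,dt''\Big)\Big\rangle_\nu .
\label{eq:T}
\end{equation}
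Then
\begin{equation}
\mathcal A(t)=\frac\epsilon2\left[(d+1)\,T_{d+1}(t)-(d-1)\,T_{|d-1|}(t)\right],
\label{eq:anisotropy}
\end{equation}
where the second term is absent if $d=1$. A constant rate gives back $\epsilon(1-e^{-2st})/2s$. For walkers that start together $\mathcal A=\epsilon T_1$, so the faster channel always has the larger variance, and raising the rate at any distance reduces the difference.

For a power law $s_r\simeq s\,r^{-\alpha}$ with $s>0$, we find as $t\to\infty$
\begin{equation}
\frac{\mathcal A(t)}{\epsilon}\simeq
\begin{cases}
\dfrac{Z_\alpha}{2s}\,t^{\alpha/2},&0\leq\alpha<2,\\[8pt]
F(s)\,t,&\alpha=2,
\end{cases}
\label{eq:slow}
\end{equation}
and
\begin{equation}
t-\frac{\mathcal A(t)}{\epsilon}\simeq
\begin{cases}
\dfrac{4sZ_{-\alpha}}{4-\alpha}\,t^{2-\alpha/2},&2<\alpha<3,\\[8pt]
2s\sqrt{2t/\pi}\,\ln t,&\alpha=3,\\[4pt]
a\sqrt{2t/\pi},&\alpha>3.
\end{cases}
\label{eq:fast}
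\end{equation}
The symbol $\simeq$ means that the ratio tends to one, and $Z_\alpha=2^{\alpha/2}\,\Gamma(\frac{3+\alpha}2)/\Gamma(\frac32)$. The last line holds whenever $0<\sum_rr^2s_r<\infty$. In it, $a$ is a scattering length: the solution of $\phi_{r+1}+\phi_{r-1}-2\phi_r=4s_r\phi_r$ with $\phi_0=0$ behaves at large $r$ as a multiple of $r-a+o(1)$. If only adjacent walkers swap, $a=4s_1/(1+4s_1)$.

The anisotropy thus freezes only for $\alpha=0$, and its frozen value does not depend on the rates at short distance. For $0<\alpha<2$ it diverges, even though the two channels have the same diffusion coefficient. Its amplitude exceeds by a factor $1+\alpha$ the guess obtained by averaging $\epsilon/2s_r$ over the Gaussian distribution of the separation.

Inverse-square rates are known to be special in other problems. In Dunkl processes~\cite{Rosler98}, Brownian particles exchange positions at such a rate, and Andraus~\cite{Andraus18} studied the power-law relaxation of their ordering. Those particles have equal mobilities and repel each other, so the averaging of mobilities is not at issue there. The same decay is a borderline case for diffusive search with position-dependent resetting~\cite{Pinsky20}. Our derivations use the kernel method of lattice path enumeration~\cite{Banderier02}, and the idea of treating a rescaled potential as a measure that may become infinite, which goes back to Dal Maso and Mosco~\cite{DalMaso87}. The necessity of Eq.~\eqref{eq:criterion} rests on a property of the present model: the rescaled rate can be recovered from the conditional mean of $n+m$ given $n-m$.

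In conclusion, we have extended the exact solution of random walks with stochastic exchange to rates that vary with distance, and we have determined all the diffusive limits of the joint distribution. They form a single family, labeled by $g$, with the constant-rate behavior at one end and independent walkers at the other. Two of our results remain in transformed form: we have not inverted Eq.~\eqref{eq:solution} to the time domain, and the marginal law is specified by Eq.~\eqref{eq:ode} rather than by an explicit density. The proofs use the fact that the distance between two unbiased walkers evolves independently of the swaps. This fails for unequal drifts or for three or more walkers, and those cases remain open.

\newpage
\onecolumngrid

\section{Supplementary Materials}

Throughout, $q+p=1$, $0<|\epsilon|<1$, and the initial positions are fixed. We set $s_{-r}=s_r$ and $s_0=0$. The superscripts $e$ and $o$ denote the even and odd parts of a function, and a hat denotes the Laplace transform in time.

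\subsection{Master Equation in Relative Coordinates}

Define $\psi_r(K,t)=\sum_{n-m=r}e^{iK(X-X_0)}P_{n,m}(t)$, and abbreviate $c=\cos K$ and $b=\epsilon\sin K$. The separation increases by one when $n$ steps to the right or $m$ steps to the left. These moves have total weight $(qe^{iK}+pe^{-iK})/2=(c+ib)/2$, and the opposite moves have the conjugate weight. A swap preserves $X$ and reverses $r$. Hence $\dot\psi=-H_K\psi$ and $\psi_r(K,0)=\delta_{r,r_0}$, where
\begin{equation}
(H_K\psi)_r=\psi_r-\frac c2(\psi_{r+1}+\psi_{r-1})+\frac{ib}2(\psi_{r+1}-\psi_{r-1})+2s_r\psi^o_r .
\label{eq:HK}
\end{equation}
The operator $H_K$ is bounded and self-adjoint on $\ell^2(\mathbb Z)$. It is non-negative, because its hopping part has the symbol $1-q\cos(K+\xi)-p\cos(K-\xi)$ and its exchange part has the quadratic form $2\sum_rs_r|\psi_r^o|^2$.

Swaps change neither $X$ nor $|r|$. Therefore $X$ is a simple random walk with unit jump rate, and $|r|$ is distributed as the modulus of such a walk. The propagator of this walk is
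\begin{equation}
\pi_t(r)=e^{-t}I_r(t),\qquad \hat\pi(r)=\frac{e^{-\kappa|r|}}{\sinh\kappa},\qquad\cosh\kappa=1+\lambda ,
\label{eq:free}
\end{equation}
and so
\begin{equation}
|\psi_r(K,t)|\leq2\psi^e_r(0,t)=\pi_t(r-d)+\pi_t(r+d).
\label{eq:bound}
\end{equation}
Moreover $\langle X\rangle=X_0$, $\langle(X-X_0)^2\rangle=t$ and $\langle r^2\rangle=d^2+t$, and the fourth moments of $X$ and $r$ are $\mathcal O(t^2)$ at large $t$.

We shall also need the first moment of $X$ at fixed separation. For $r\geq0$ define $M_r(t)$ by
\begin{equation}
\epsilon M_r(t)=\tfrac12\big\langle(X-X_0)\,(\delta_{r(t),r}-\delta_{r(t),-r})\big\rangle=-i\,\partial_K\psi^o_r\big|_{K=0}.
\label{eq:Mdef}
\end{equation}
Differentiating $\dot\psi=-H_K\psi$ at $K=0$ and taking the odd part gives, for $r\geq1$,
\begin{equation}
\dot M=-\mathcal HM+J,\qquad(\mathcal HM)_r=M_r-\tfrac12(M_{r+1}+M_{r-1})+2s_rM_r,
\label{eq:M}
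\end{equation}
with $M_0(t)=0$ and $M_r(0)=0$. The source is $J_r=\frac12[\psi^e_{r-1}(0,t)-\psi^e_{r+1}(0,t)]$. In terms of $\pi_t^+(\nu,r)=\pi_t(r-\nu)-\pi_t(r+\nu)$, which for $\nu\geq1$ is the propagator with absorption at the origin,
\begin{equation}
J_r(t)=\tfrac14\left[\pi^+_t(d+1,r)-\pi^+_t(d-1,r)\right],\qquad
\hat J_r=\tfrac12\left[\sgn(r-d)\,e^{-\kappa|r-d|}+e^{-\kappa(r+d)}\right].
\label{eq:J}
\end{equation}

\subsection{Closed Solution in Fourier--Laplace Space}

\subsubsection{The functional equation}

Take the rates \eqref{eq:exprate}. Let $e_r$ and $o_r$ be the even and odd parts of $\hat\psi_r$, which solves $(\lambda+H_K)\hat\psi=\delta_{r,r_0}$. For a summable sequence $h$ put $\mathcal P[h]=h_0/2+\sum_{r\geq1}h_rx^r$. Shifting the index gives
\begin{align*}
\mathcal P\left[\tfrac12(h_{r+1}+h_{r-1})\right]&=C\,\mathcal P[h]+\tfrac12h_0S-\tfrac14(h_1-h_{-1}),\\
\mathcal P\left[\tfrac12(h_{r+1}-h_{r-1})\right]&=-S\,\mathcal P[h]-\tfrac12h_0C-\tfrac14(h_1+h_{-1}).
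\end{align*}
By Eqs.~\eqref{eq:free} and \eqref{eq:bound}, $E=\mathcal P[e]$ and $Y=\mathcal P[o]$ are analytic in a neighborhood of the closed unit disk. Also $Y(0)=0$. Applying $\mathcal P$ to the even and odd parts of the equation for $\hat\psi$, we obtain
\begin{align}
AE-iBY&=\tfrac12\left[x^d+c\,e_0S\right],\label{eq:even}\\
(A+2s)Y+2uY(zx)-iBE&=\tfrac12\left[x^d\sgn r_0-c\,o_1+ib\,(e_0C+e_1)\right],\label{eq:odd}
\end{align}
where omitted arguments are $x$. We add $A$ times Eq.~\eqref{eq:odd} to $iB$ times Eq.~\eqref{eq:even}, which eliminates $E$. Since $C^2-S^2=1$, the terms in $e_0$ combine through $bAC+cBS=b[(\lambda+1)C-c]$. Every unknown term on the right is then linear in $C$, and
\begin{equation}
D(x)Y(x)+2uA(x)Y(zx)=\tfrac12\left[f(x)+\gamma_1+\gamma_2C(x)\right],
\label{eq:functional}
\end{equation}
with $\gamma_1$ and $\gamma_2$ independent of $x$.

\subsubsection{Iteration and determination of the constants}

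We substitute Eq.~\eqref{eq:functional} into itself $N$ times. The remainder is $D(z^Nx)Y(z^Nx)$ multiplied by the product in Eq.~\eqref{eq:series} with $j=N$. Near $x=0$ we have $A=\mathcal O(x^{-1})$, $D\simeq(b^2+c^2)/4x^2$ and $DY=\mathcal O(x^{-1})$. The $l$th factor of the product is therefore $\mathcal O(z^l)$, so the series converge and the remainder tends to zero. Thus
\begin{equation}
2D(x)Y(x)=W_f(x)+\gamma_1W_1(x)+\gamma_2W_C(x)
\label{eq:iterated}
\end{equation}
whenever none of the points $z^lx$, $l\geq1$, is a zero of $D$. At the exceptional points $Y$ is obtained by continuity.

As a polynomial in $C$,
\[
D=(b^2+c^2)\,C^2-2c(\lambda+1+s)\,C+(\lambda+1)^2+2s(\lambda+1)-b^2=(b^2+c^2)(C-C_+)(C-C_-).
\]
Fix $K$ with $b\neq0$. For large real $\lambda$ the roots are complex conjugates,
\[
C_\pm=\frac{c\pm i|b|}{b^2+c^2}\,\lambda+\mathcal O(1).
\]
The solutions $x_\pm$ of $C(x)=C_\pm$ inside the unit disk are then also conjugates, with a common modulus of order $1/\lambda$. Hence no $z^lx_\pm$ with $l\geq1$ is a zero of $D$. Since $Y$ is finite at $x_\pm$, Eq.~\eqref{eq:iterated} gives two linear conditions,
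\begin{equation}
W_f(x_\pm)+\gamma_1W_1(x_\pm)+\gamma_2W_C(x_\pm)=0 .
\label{eq:kernel}
\end{equation}

To see that they are independent, note that for $l\geq1$ and either root $C_*$,
\[
|C(z^lx_\pm)-C_*|\geq\frac{z^{-l}-1}{2|x_\pm|}-|x_\pm|\geq\mathrm{const}\cdot\lambda z^{-l},
\qquad|A(z^{l-1}x_\pm)|\leq\mathrm{const}\cdot\lambda z^{-l},
\]
with positive constants independent of $l$ and of large $\lambda$. At $x=x_\pm$ the $l$th factor in Eq.~\eqref{eq:series} is thus $\mathcal O(z^l/\lambda)$. It follows that $W_1(x_\pm)=1+\mathcal O(1/\lambda)$ and $W_C(x_\pm)=C_\pm+\mathcal O(1)$. The determinant of the system \eqref{eq:kernel} is $C_--C_++\mathcal O(1)$, which is nonzero for large $\lambda$. Cramer's rule now turns Eq.~\eqref{eq:iterated} into Eq.~\eqref{eq:Y}.

Finally, for $x=e^{i\xi}$ we have $e^{-iKX_0}\hat G=E(x)+E(x^{-1})+Y(x)-Y(x^{-1})$. Adding Eq.~\eqref{eq:even} at $x$ and at $x^{-1}$ gives
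\[
A\left[E(x)+E(x^{-1})\right]=\cos\xi r_0+iB\left[Y(x)-Y(x^{-1})\right],
\]
which proves Eq.~\eqref{eq:solution}.

As a check, let $u=0$. Then $W_h=h$, the constants $\gamma_1$ and $\gamma_2$ cancel in the difference $Y(x)-Y(x^{-1})$, and this difference equals $i(A\sin\xi r_0+B\cos\xi r_0)/D$. Hence
\[
\hat G=e^{iKX_0}\,\frac{(A+iB+s)\,e^{i\xi r_0}+s\,e^{-i\xi r_0}}{(A-iB+s)(A+iB+s)-s^2},
\]
which is the constant-rate solution of Ref.~\cite{DM25}.

\subsubsection{General exponentially convergent rates}

Suppose that $|s_r-s|\leq\mathrm{const}\cdot z_*^r$ with $z_*<1$, and choose $z_0\in(z_*,1)$. By Cauchy's formula,
\[
s_r-s=\oint_{|z|=z_0}z^r\,u(dz),\qquad u(dz)=\sum_{j\geq1}(s_j-s)\,z^{-j-1}\frac{dz}{2\pi i}.
\]
The term $uY(zx)$ in Eq.~\eqref{eq:functional} becomes $\oint Y(zx)\,u(dz)$, and the iteration gives
\begin{equation}
W_h(x)=\sum_{j=0}^\infty\oint u(dz_1)\cdots\oint u(dz_j)\;h(x_j)\prod_{l=1}^j\frac{-2A(x_{l-1})}{D(x_l)},
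\qquad x_0=x,\quad x_l=z_lx_{l-1}.
\end{equation}
The measure $u$ has finite variation, and the estimates above use only the moduli $|x_l|=z_0^l|x|$. They therefore apply unchanged. Equations \eqref{eq:Y} and \eqref{eq:solution} hold for all large $\lambda$ such that $|x_\pm|$ is not a power of $z_0$, a condition that can be met by adjusting $z_0$.

\subsection{Long-Time Distribution}

We describe the rates on the scale $R$ by the measure
\begin{equation}
\mu_R=R\sum_{r\geq1}s_r\,\delta_{r/R}\quad\text{on }(0,\infty),
\qquad\text{which satisfies}\qquad\mu_{\beta R}(I)=\beta\,\mu_R(\beta I)
\label{eq:mu}
\end{equation}
for all $\beta>0$ and all Borel sets $I$. Condition \eqref{eq:criterion} says that $\mu_R([y_1,y_2))\to g(1/y_1-1/y_2)$ for all $0<y_1<y_2$. For finite $g$ this is equivalent to the vague convergence of $\mu_R$ to $g\,dy/y^2$, that is, to convergence against continuous functions with compact support in $(0,\infty)$.

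We identify a function on $\mathbb Z/R$ with its linear interpolation, and write
\[
(\chi,v)_R=\frac1R\sum_r\overline{\chi(r/R)}\,v(r/R),\qquad\|v\|_R^2=(v,v)_R,\qquad\nabla v(y)=R\,[v(y+1/R)-v(y)].
\]
The centered difference quotient is denoted by $\tilde\nabla$. We use two standard facts about the Sobolev space $H^1$. First, $\sup|v|^2\leq\|v\|_{H^1}^2\leq\|v\|_R^2+\|\nabla v\|_R^2$, and a bounded sequence in $H^1$ has a subsequence that converges weakly and locally uniformly. Second, Hardy's inequality $\int_0^\infty|v|^2y^{-2}dy\leq4\int_0^\infty|v'|^2dy$ holds if $v(0)=0$.

\subsubsection{Sufficiency of the criterion}

Assume Eq.~\eqref{eq:criterion}. Fix a real $k$ and $\lambda>0$, take $K=k/R$, and set $v_R(r/R)=R^{-1}\hat\psi_r(k/R,\lambda/R^2)$. Summation by parts in Eq.~\eqref{eq:HK} gives, for every square-summable $\chi$,
\begin{equation}
\left[\lambda+R^2(1-c)\right](\chi,v_R)_R+\frac c2(\nabla\chi,\nabla v_R)_R+iRb\,(\chi,\tilde\nabla v_R)_R
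+4\int\overline{\chi^o}\,v_R^o\,d\mu_R=\overline{\chi(r_0/R)} .
\label{eq:weakR}
\end{equation}
As $R\to\infty$, we have $c\to1$, $R^2(1-c)\to k^2/2$ and $Rb\to\epsilon k$. Choose $\chi=v_R$. The third term is then at most $\frac12|\epsilon|\,(k^2\|v_R\|_R^2+\|\nabla v_R\|_R^2)$ in modulus, and the right side is at most $\|v_R\|_{H^1}$. Since $|\epsilon|<1$, we get for large $R$
\begin{equation}
\|v_R\|_{H^1}^2+\int|v_R^o|^2\,d\mu_R\leq\mathrm{const}.
\label{eq:energy}
\end{equation}
Let $v$ be the weak and locally uniform limit of $v_R$ along some subsequence.

If $g<\infty$, take $\chi$ smooth with compact support and with $\chi^o=0$ near the origin. Every term of Eq.~\eqref{eq:weakR} converges, and
\begin{equation}
\int_{-\infty}^\infty\left[\Big(\lambda+\frac{k^2}2\Big)\bar\chi v+\frac12\bar\chi'v'+i\epsilon k\,\bar\chi v'\right]dy
+4g\int_0^\infty\frac{\overline{\chi^o}\,v^o}{y^2}\,dy=\overline{\chi(0)} .
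\label{eq:weak}
\end{equation}
These test functions are dense in $H^1(\mathbb R)$, because an odd function in $H^1$ vanishes at the origin. By Hardy's inequality, Eq.~\eqref{eq:weak} extends to all $\chi\in H^1(\mathbb R)$. Its left side is positive for $\chi=v\neq0$, so it has at most one solution.

If $g=\infty$, then $v^o=0$. Otherwise $|v_R^o|$ would stay away from zero on an interval whose $\mu_R$-measure diverges, contradicting Eq.~\eqref{eq:energy}. For even $\chi$ the exchange term in Eq.~\eqref{eq:weakR} is absent, and the third term tends to zero by parity. Hence
\begin{equation}
(\lambda+k^2/2)\,v-v''/2=\delta(y),
\label{eq:averaged}
\end{equation}
which again has a unique solution in $H^1$. In both cases the whole family $v_R$ therefore converges to $v$.

We now return to the time domain. The characteristic function of $(X-X_0,r)/R$ at time $R^2t$ is
\[
\Phi_R(t)=\sum_re^{i\xi r/R}\,\psi_r(k/R,R^2t).
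\]
Equations \eqref{eq:free} and \eqref{eq:bound} give $|v_R(y)|\leq\mathrm{const}\cdot e^{-\sqrt\lambda|y|}$ for large $R$, so
\begin{equation}
\hat\Phi_R(\lambda)=\frac1R\sum_re^{i\xi r/R}\,v_R(r/R)\;\longrightarrow\;\tilde v(\xi)=\int e^{i\xi y}\,v(y)\,dy .
\label{eq:laplaceconv}
\end{equation}
Because $H_K$ is self-adjoint and non-negative, $\|H_Ke^{-tH_K/2}\|\leq1/t$. By Eq.~\eqref{eq:bound}, $\|\psi(t/2)\|_{\ell^2}^2\leq4\pi_t(0)\leq\mathrm{const}\cdot t^{-1/2}$. Hence $\|\dot\psi(t)\|_{\ell^2}\leq\mathrm{const}\cdot t^{-5/4}$, whatever the rates. For $L\geq1$, the Cauchy--Schwarz inequality then bounds the time derivative of the part of $\Phi_R$ with $|r|\leq LR$ by $\mathrm{const}\cdot L^{1/2}t^{-5/4}$. By Chebyshev's inequality, the rest of $\Phi_R$ is at most $(t+d^2/R^2)/L^2$ in modulus.

The functions $\Phi_R$ are thus bounded by one and equicontinuous on compact subsets of $(0,\infty)$. By Eq.~\eqref{eq:laplaceconv}, all their subsequential limits have the same Laplace transform, so $\Phi_R(t)$ converges for every $t>0$. The bounded second moments give tightness, and convergence in distribution follows.

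\subsubsection{The scaling function}

For $g=0$, Eq.~\eqref{eq:weak} gives $\tilde v=1/(\lambda+\omega_+)$, where $\omega_+=[q(k+\xi)^2+p(k-\xi)^2]/2$. For $g=\infty$, Eq.~\eqref{eq:averaged} gives $\tilde v=1/[\lambda+(k^2+\xi^2)/2]$. These are the two Gaussian laws of the main text.

Let $0<g<\infty$. The map $\chi\mapsto4g\int_0^\infty\chi^ov^oy^{-2}dy$ defines an odd distribution, whose product with $y^2$ is $2gv^o$. By Hardy's inequality it belongs to $H^{-1}$. Its Fourier transform $\Omega$ is therefore odd and satisfies
\[
\int\frac{|\Omega(\xi)|^2}{1+\xi^2}\,d\xi<\infty,\qquad-\Omega''(\xi)=g\,[\tilde v(\xi)-\tilde v(-\xi)].
\]
The Fourier transform of Eq.~\eqref{eq:weak} is $(\lambda+\omega_+)\tilde v+\Omega=1$. This is Eq.~\eqref{eq:scaling}, and inserting it above gives Eq.~\eqref{eq:ode}. In particular, $\Omega$ is smooth.

A nonzero real odd solution of the homogeneous part of Eq.~\eqref{eq:ode} has a convex modulus on $\xi>0$, so it grows at least linearly. The integrability condition excludes such growth, and hence $\Omega$ is real. The same observation shows that there is at most one bounded odd solution. If $\Omega$ exceeded $1$ at some $\xi>0$, there would be a point where $\Omega>1$ and $\Omega'>0$. From there on $\Omega$ would be convex and would grow at least linearly, which is excluded. Values below $-1$ are excluded in the same way, so $|\Omega|\leq1$.

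\subsubsection{Necessity of the criterion}

Assume now only that $(X,r)/\sqrt t$ converges in distribution to some pair $(U,V)$. For $r\geq0$ define $w_R(r/R)=R^{-2}\hat M_r$ at $\lambda=1/(2R^2)$, so that $\kappa R\to1$. Equation \eqref{eq:M} gives, for square-summable $\chi$ with $\chi(0)=0$ and with sums over $r\geq0$,
\begin{equation}
(\chi,w_R)_R+(\nabla\chi,\nabla w_R)_R+4\int\bar\chi\,w_R\,d\mu_R=2\,(\chi,\hat J)_R .
\label{eq:wR}
\end{equation}
By Eq.~\eqref{eq:J}, $\|\hat J\|_R$ is bounded, and $\hat J_r\to e^{-y}$ when $r/R\to y>0$. Choosing $\chi=w_R$ shows that $w_R$ is bounded in $H^1(0,\infty)$.

Let $\chi$ be real and smooth with compact support in $(0,\infty)$, and extend it to an odd function. By Eq.~\eqref{eq:Mdef},
\begin{equation}
(\chi,w_R)_R=\frac1{2\epsilon}\int_0^\infty dt\,e^{-t/2}\Big\langle\frac{X(R^2t)-X_0}R\;\chi\Big(\frac{r(R^2t)}R\Big)\Big\rangle
\;\longrightarrow\;\frac1{2\epsilon}\int_0^\infty dt\,e^{-t/2}\sqrt t\,\big\langle U\chi(\sqrt t\,V)\big\rangle .
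\label{eq:wlimit}
\end{equation}
The limit is justified because the first factor in the average has second moment $t$. This gives uniform integrability at fixed $t$, and the bound $\sqrt t\,\sup|\chi|$ for dominated convergence. Consequently $w_R$ converges, weakly and locally uniformly, to a function $w\in H^1(0,\infty)$ with $w(0)=0$. Equation \eqref{eq:wR} then implies
\begin{equation}
\lim_{R\to\infty}4\int\chi\,w_R\,d\mu_R=\int_0^\infty\left(2e^{-y}\chi-w\chi-w'\chi'\right)dy .
\label{eq:recover}
\end{equation}
There are two cases.

If $w$ vanishes identically, take a nonzero $\chi\geq0$ supported in $(y_1,y_2)$. The right side of Eq.~\eqref{eq:recover} is positive, while $w_R\to0$ uniformly on this interval. Hence $\mu_R([y_1,y_2))\to\infty$, which is Eq.~\eqref{eq:criterion} with $g=\infty$.

Otherwise there is an open interval $I$, with compact closure in $(0,\infty)$, on which $w$ stays away from zero. For large $R$ the measures $w_R\,\mu_R$ have a fixed sign on $I$. By Eq.~\eqref{eq:recover} they converge against smooth test functions, and therefore vaguely on $I$. Dividing by $w_R$, which converges uniformly, shows that $\mu_R$ converges vaguely on $I$. The scaling identity \eqref{eq:mu} transfers this convergence to every dilate $\beta I$. These intervals cover $(0,\infty)$, so $\mu_R$ converges vaguely to a locally finite measure $\mu$ on $(0,\infty)$.

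Passing to the limit in Eq.~\eqref{eq:mu} shows that $y\,\mu(dy)$ is invariant under all dilations. It is thus a multiple of $dy/y$. Hence $\mu=g\,dy/y^2$ with $0\leq g<\infty$, which completes the proof of the criterion.

\subsection{Moments}

Since $n^2-m^2=Xr$ and $\langle X\rangle=X_0$, the anisotropy is
\begin{equation}
\mathcal A(t)=\langle(X-X_0)\,r\rangle=2\epsilon\sum_{r\geq1}rM_r(t).
\label{eq:AM}
\end{equation}

\subsubsection{Exact anisotropy at finite times}

Let $\mathcal H_0$ be the operator $\mathcal H$ with all $s_r=0$. The generator of $\rho$ is $h\mapsto-r^{-1}\mathcal H_0(rh)$. Its transition probability from $\nu$ to $r$ is therefore $(r/\nu)\,\pi_t^+(\nu,r)$, and the Feynman--Kac formula reads
\[
\sum_{r'\geq1}e^{-\tau\mathcal H}(r,r')\,r'=r\,\Big\langle\exp\Big(-2\int_0^\tau s_{\rho(t')}\,dt'\Big)\Big\rangle_r .
\]
By the Markov property,
\begin{equation}
\nu\,T_\nu(t)=\int_0^tdt'\sum_{r,r'\geq1}\pi^+_{t'}(\nu,r)\,e^{-(t-t')\mathcal H}(r,r')\,r' .
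\label{eq:Tsum}
\end{equation}
The solution of Eq.~\eqref{eq:M} is $M(t)=\int_0^te^{-(t-t')\mathcal H}J(t')\,dt'$, and $\mathcal H$ is symmetric. Inserting this in Eq.~\eqref{eq:AM} and using Eqs.~\eqref{eq:J} and \eqref{eq:Tsum} gives Eq.~\eqref{eq:anisotropy}. The cases $d=0$ and $d=1$ are covered because $\pi^+_t(\nu,r)$ is odd in $\nu$.

The weights $(d+1)/2$ and $-(d-1)/2$ in Eq.~\eqref{eq:anisotropy} add up to one. An asymptotic law for $T_\nu$, or for $t-T_\nu$, that does not depend on $\nu$ therefore also holds for $\mathcal A/\epsilon$, or for $t-\mathcal A/\epsilon$.

\subsubsection{The marginal regime}

Let $0<g<\infty$ and $\ell(\ell+1)=4g$. Equation \eqref{eq:recover} becomes
\begin{equation}
\mathcal Lw\equiv w-w''+\frac{4g}{y^2}\,w=2e^{-y}.
\label{eq:w}
\end{equation}
By Hardy's inequality and positivity, this equation has at most one solution in $H^1(0,\infty)$ with $w(0)=0$.

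The function $Q_\ell$ is positive on $(1,\infty)$ and is annihilated by $\mathcal D=\partial_\zeta(1-\zeta^2)\partial_\zeta+4g$. It decays as $\zeta^{-\ell-1}$ at infinity. At $\zeta=1$ it diverges logarithmically, with $(1-\zeta^2)Q_\ell'\to1$~\cite{DLMF}. Two integrations by parts give
\begin{equation}
\int_1^\infty Q_\ell\;\mathcal Dh\;d\zeta=h(1)
\label{eq:green}
\end{equation}
for $h=e^{-\zeta y}$ with $y>0$, and for $h=\zeta^j$ with $j<\ell$. In particular, $h=1$ gives $4g\int_1^\infty Q_\ell\,d\zeta=1$.

Direct differentiation shows that
\[
\mathcal L\left(ye^{-\zeta y}\right)=\Big[(1-\zeta^2)y+2\zeta+\frac{4g}y\Big]e^{-\zeta y}=\frac1y\,\mathcal De^{-\zeta y}.
\]
Thus $\mathcal L(ye^{-y})=(2+4g/y)e^{-y}$, and by Eq.~\eqref{eq:green} $\mathcal L$ maps $\int_1^\infty Q_\ell\,ye^{-\zeta y}d\zeta$ to $e^{-y}/y$. The functions $ye^{-\zeta y}$ vanish at the origin and are bounded in $H^1$ for $\zeta\geq1$. The solution of Eq.~\eqref{eq:w} is therefore
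\begin{equation}
w(y)=ye^{-y}-4g\int_1^\infty d\zeta\,Q_\ell(\zeta)\,ye^{-\zeta y}.
\label{eq:wsol}
\end{equation}

Since $\Omega$ is real, $(U,V)$ and $(-U,-V)$ have the same law. Hence $V$ is a standard Gaussian, with density $\mathcal N$, and $h(y)=\langle U\,|\,V=y\rangle\,\mathcal N(y)$ is odd. Equation \eqref{eq:wlimit} then says that, for $y>0$,
\[
\epsilon\,w(y)=\int_0^\infty dt\,e^{-t/2}\,h(y/\sqrt t)=y^2\int_0^\infty d\tau\,e^{-y^2\tau/2}\,h(\tau^{-1/2}).
\]
The last expression is a Laplace transform, so $w$ determines $h$. This transform maps $y\,\mathcal N(\zeta y)$ to $ye^{-\zeta y}$. Comparison with Eq.~\eqref{eq:wsol} gives
\[
h(y)=\epsilon y\Big[\mathcal N(y)-4g\int_1^\infty d\zeta\,Q_\ell(\zeta)\,\mathcal N(\zeta y)\Big],
\]
which is Eq.~\eqref{eq:regression}. Since $\int y^2\mathcal N(\zeta y)\,dy=\zeta^{-3}$, we obtain $\langle UV\rangle=\epsilon F(g)$. For every $g\in[0,\infty]$, the bound on the fourth moments and Eq.~\eqref{eq:AM} give $\mathcal A(t)/t\to\langle UV\rangle$. This proves Eq.~\eqref{eq:F} and the second line of Eq.~\eqref{eq:slow}.

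Taking $h=1/\zeta$ in Eq.~\eqref{eq:green} gives $2\int_1^\infty Q_\ell\,\zeta^{-3}d\zeta<1$, so $1-2g<F<1$. For $g>1/2$, taking $h=\zeta$ gives $\int_1^\infty Q_\ell\,\zeta\,d\zeta=1/(4g-2)$. With $1-\zeta^{-3}\leq3(\zeta-1)$, this yields $0<F\leq3/(2g-1)$. Thus $F\to1$ as $g\to0$ and $F\to0$ as $g\to\infty$. Equation \eqref{eq:anisotropy}, applied with $d=0$ and $s_r=g/r^2$, shows that $F$ is non-increasing. It is also analytic for $g>0$ and not constant, so it decreases strictly. Different values of $g$ therefore give different limit laws.

\subsubsection{Slowly decaying rates, $0\leq\alpha<2$}

The transition probability of $\rho$ gives $\langle h(\rho(t))\rangle_\nu=\nu^{-1}\sum_{r\neq0}\pi_t(r-\nu)\,r\,h(|r|)$. Hence
\[
\langle\rho(t)^{2j}\rangle_\nu\simeq(2j+1)!!\;t^j,\qquad\langle1/\rho(t)\rangle_\nu\leq2\pi_t(0)=\mathcal O(t^{-1/2}).
\]
By the method of moments, $\rho(t)/\sqrt t$ converges in distribution to the length $\varrho$ of a standard Gaussian vector in three dimensions. Its moments are $\langle\varrho^\alpha\rangle=Z_\alpha$.

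Put $t-t'=\tau=\theta\,t^{\alpha/2}$ in Eq.~\eqref{eq:T}:
\begin{equation}
\frac{T_\nu(t)}{t^{\alpha/2}}=\int_0^{t^{1-\alpha/2}}d\theta\,\Big\langle\exp\Big(-2\int_{t-\tau}^ts_{\rho(t'')}\,dt''\Big)\Big\rangle_\nu .
\label{eq:Tscaled}
\end{equation}
For fixed $\theta$ we have $\tau=o(t)$. The walk $\rho$ has unit jump rate and drift $1/\rho$. Its largest displacement during $[t-\tau,t]$ therefore has mean $\mathcal O(\sqrt\tau+\tau/\sqrt t)=o(\sqrt t)$, by Doob's inequality for the martingale part. It follows that the integrand in Eq.~\eqref{eq:Tscaled} tends to $\langle\exp(-2s\theta\varrho^{-\alpha})\rangle$.

It remains to dominate the integrand. Choose $L$ such that $s_r\geq\frac12s\,r^{-\alpha}$ for $r>L$. The walk $\rho$ is transient, so the time that it spends at any site is either zero or exponentially distributed. The total time $\mathcal T$ spent in $\{1,\dots,L\}$ thus has a finite second moment. Let $\rho^*$ be the maximum of $\rho$ up to time $t$. If $\mathcal T\leq\tau/2$, the modulus of the exponent in Eq.~\eqref{eq:Tscaled} is at least $\frac12s\theta\,(\rho^*/\sqrt t)^{-\alpha}$. Using $e^{-y}\leq y^{-2}$, we bound the integrand for $t\geq1$ by
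\[
\mathrm{Prob}(\mathcal T>\theta/2)+\frac4{s^2\theta^2}\,\big\langle(\rho^*/\sqrt t)^{2\alpha}\big\rangle\leq\frac{\mathrm{const}}{\theta^2}.
\]
The last step uses $2\alpha<4$ and Doob's $L^4$ inequality for the submartingale $\rho$. The integrand is also at most one. Dominated convergence gives $T_\nu(t)/t^{\alpha/2}\to\langle\varrho^\alpha\rangle/2s$, which is the first line of Eq.~\eqref{eq:slow}.

\subsubsection{Rapidly decaying rates, $\alpha>2$}

Assume that $\sum_rr\,s_r<\infty$, and set $\Theta_\nu(t)=t-T_\nu(t)$. By Eq.~\eqref{eq:T}, this function is non-decreasing. The kernel of $(\lambda+\mathcal H_0)^{-1}$ is
\[
\mathcal G(r,r')=\frac{e^{-\kappa|r-r'|}-e^{-\kappa(r+r')}}{\sinh\kappa}=2\sum_je^{-\kappa j},
\qquad j=|r-r'|+1,\;|r-r'|+3,\;\dots,\;r+r'-1 .
\]
The sum has $\min(r,r')$ terms, and the values of $j$ add up to $rr'$. Define
\[
\eta=(\lambda+\mathcal H)^{-1}\mathcal G(\nu,\cdot),\qquad
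\eta^0=(\lambda+\mathcal H_0)^{-1}\mathcal G(\nu,\cdot)=-\partial_\lambda\mathcal G(\nu,\cdot).
\]
The Feynman--Kac formula gives $0\leq\eta\leq\eta^0$. Since $d\lambda=\sinh\kappa\,d\kappa$, we have
\begin{equation}
\eta^0_r=\frac{2\nu}\kappa\,r\,e^{-\kappa r}\,[1+\mathcal O(\kappa)],\qquad
\mathcal G(r,r')\leq2\min(r,r')\,e^{-\kappa|r-r'|},
\label{eq:eta0}
\end{equation}
where the error term is uniform in $r$ as $\kappa\simeq\sqrt{2\lambda}\to0$.

Equation \eqref{eq:Tsum} reads $\nu\hat T_\nu=\sum_rr\eta_r$. We multiply $(\lambda+\mathcal H)\eta=\mathcal G(\nu,\cdot)$ by $r$ and sum, using $\sum_rr(\mathcal H_0\eta)_r=0$ and $\sum_rr\,\mathcal G(\nu,r)=\nu/\lambda$. The result is
\begin{equation}
\lambda\,\hat\Theta_\nu=\frac2\nu\sum_{r\geq1}r\,s_r\,\eta_r .
\label{eq:Theta}
\end{equation}
The resolvent identity
\begin{equation}
\eta_r=\eta^0_r-2\sum_{r'\geq1}\mathcal G(r,r')\,s_{r'}\,\eta_{r'},
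\label{eq:resolvent}
\end{equation}
together with Eq.~\eqref{eq:eta0}, gives for all small $\kappa$
\begin{equation}
0\leq1-\frac{\eta_r}{\eta^0_r}\leq\mathrm{const}\cdot\sum_{r'\geq1}\min\Big(1,\frac{r'}r\Big)\,r's_{r'} .
\label{eq:ratio}
\end{equation}
The right side does not depend on $\kappa$, and it tends to zero as $r\to\infty$.

If $2<\alpha\leq3$, the series $\sum_rr^2s_r$ diverges, so any fixed number of terms in Eq.~\eqref{eq:Theta} is negligible as $\kappa\to0$. By Eq.~\eqref{eq:ratio} we may then replace $\eta$ by $\eta^0$:
\begin{equation}
\lambda\,\hat\Theta_\nu\simeq\frac4\kappa\sum_{r\geq1}r^2s_r\,e^{-\kappa r}\simeq
\begin{cases}
4s\,\Gamma(3-\alpha)\,\kappa^{\alpha-4},&2<\alpha<3,\\
4s\,\kappa^{-1}\ln(1/\kappa),&\alpha=3.
\end{cases}
\label{eq:born}
\end{equation}

If $\sum_rr^2s_r<\infty$, the sequences $\kappa\eta_r/2\nu$ are bounded by a constant times $r$. By dominated convergence in Eq.~\eqref{eq:resolvent}, every pointwise subsequential limit $\phi$ satisfies
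\[
\phi_r=r-4\sum_{r'\geq1}\min(r,r')\,s_{r'}\,\phi_{r'} .
\]
Hence $\phi_0=0$, $\phi_{r+1}+\phi_{r-1}-2\phi_r=4s_r\phi_r$ and $\phi_r=r-a+o(1)$, with $a=4\sum_rr\,s_r\phi_r$. The recursion and the slope at infinity determine $\phi$ uniquely, and Eq.~\eqref{eq:Theta} gives
\begin{equation}
\lambda\,\hat\Theta_\nu\simeq a/\kappa .
\label{eq:scatt}
\end{equation}
If only $s_1$ is nonzero, then $\phi_1=1/(1+4s_1)$, which gives the value of $a$ quoted in the main text.

Finally we use Karamata's Tauberian theorem~\cite{Feller}. It states that if $\Theta\geq0$ is non-decreasing and $\hat\Theta\simeq\lambda^{-1-\sigma}\Lambda(1/\lambda)$ as $\lambda\to0$, with $\sigma>0$ and $\Lambda$ slowly varying, then $\Theta(t)\simeq t^\sigma\Lambda(t)/\Gamma(1+\sigma)$. For $2<\alpha<3$, Eq.~\eqref{eq:born} and the duplication formula for the gamma function give
\[
\Theta_\nu(t)\simeq\frac{2^{\alpha/2}\,s\,\Gamma(3-\alpha)}{\Gamma(3-\alpha/2)}\;t^{2-\alpha/2}=\frac{4sZ_{-\alpha}}{4-\alpha}\;t^{2-\alpha/2}.
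\]
For $\alpha=3$ the theorem gives $\Theta_\nu\simeq2s\sqrt{2t/\pi}\,\ln t$, and Eq.~\eqref{eq:scatt} gives $\Theta_\nu\simeq a\sqrt{2t/\pi}$. None of these amplitudes depends on $\nu$, which proves Eq.~\eqref{eq:fast}.

\end{document}
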